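\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of global well-posedness for the generalized Navier-Stokes-Maxwell equations, uniformly in the speed of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global well-posedness theorems of Kang, Lee and Nguyen for the Navier-Stokes-Maxwell equations with dissipation $(-\Delta)^{d/2}$ in $\R^d$, $d\in\{2,3\}$. It covers their whole range of Sobolev data, with bounds independent of the speed of light, and treats both dimensions at once. The main step is to cut Duhamel's formula for the velocity at a frequency which grows with the Sobolev norm of the electromagnetic field. Above this frequency the energy controls the Lorentz force, and below it only a logarithm is lost. A linear Gronwall inequality then closes the estimate. No Littlewood-Paley theory, maximal regularity, commutator estimate or partition of the time interval is needed.
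\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The system}

Throughout the paper $d\in\{2,3\}$ and $\alpha:=d/2$. We study
\begin{equation}\label{NSM}\tag{NSM}
\left\{
\begin{aligned}
\partial_t v+v\cdot\nabla v+\nabla\pi&=-\nu(-\Delta)^\alpha v+j\times B,\\
\tfrac1c\partial_tE-\nabla\times B&=-j,\\
\tfrac1c\partial_tB+\nabla\times E&=0,\\
j&=\sigma(cE+v\times B),\\
\dv v=\dv B&=0.
\end{aligned}
\right.
\end{equation}
The velocity $v$, the electromagnetic field $F:=(E,B)$ and the current $j$ are functions of $(t,x)\in(0,\infty)\times\R^d$. Each of $v,E,B,j$ takes values in $\R^3$, and $\partial_3=0$ when $d=2$. The viscosity $\nu$, the conductivity $\sigma$ and the speed of light $c$ are positive constants. We write $U:=(v,F)$, and $U_0=(v_0,F_0)$ for the initial data.

With $\Lambda:=(-\Delta)^{1/2}$ and the Leray projection $\mathbb P$, the first equation becomes
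\begin{equation}\label{proj}
\partial_tv+\nu\Lambda^dv=\mathbb P(j\times B-v\cdot\nabla v).
\end{equation}
We always use this form, from which the pressure $\pi$ is recovered as usual. Smooth solutions satisfy
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|U\|_{L^2}^2+\nu\|\Lambda^\alpha v\|_{L^2}^2+\frac1\sigma\|j\|_{L^2}^2=0.
\end{equation}
To propagate the regularity of $F$ uniformly in $c$, one wants $v\in L^2_tL^\infty_x$. The identity \eqref{energy} just misses this bound, because $H^\alpha(\R^d)\not\subset L^\infty(\R^d)$.

\subsection{The state of the art}

\textbf{A. The case $d=2$.} Masmoudi \cite{M} proved global well-posedness for $(v_0,F_0)\in L^2\times H^s$, $0<s<1$, and propagated higher regularity. His argument rests on a logarithmic bound for $v$ in $L^1_tL^\infty_x$, and its constants depend on $c$.

Ars\'enio and Gallagher \cite{AG} replaced $L^1_t$ by $L^2_t$ and obtained bounds independent of $c$. They split $v$ into three solutions of linear parabolic problems, prove a maximal regularity estimate in Besov spaces, and iterate a logarithmic inequality over a partition of the time axis. Another proof of such bounds, which allows a variable density and asks more of $v_0$, was given by Ars\'enio, Houamed and Said-Houari \cite{AHS}. It uses a splitting of $v$ and maximal regularity in Lorentz spaces.

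Kang, Lee and Nguyen \cite[Theorem 1.1]{KLN} reached the range of data $H^\delta\times H^s$ recalled below. They combine the method of \cite{AG} for $\delta=0$ with the Brezis-Gallouet-Wainger inequality and commutator estimates for $\delta>0$, and treat the regions of the $(\delta,s)$-plane one at a time.

Rougher fields have been studied at a fixed speed of light. For $F_0$ in the logarithmic space $L^2_{\log}$, see Germain, Ibrahim and Masmoudi \cite{GIM} for small data and Miao and Zheng \cite{MZ} for large data. A revised version of \cite{MZ} announces well-posedness in the energy space itself. We have not examined the proof in that version, and nothing below relies on it.

\medskip
\noindent\textbf{B. The case $d=3$.} For $\alpha=3/2$, the case $\delta=s>0$ is contained in the work of Wen and Ye \cite{WY}. The range below is that of \cite[Theorem 1.2]{KLN}, where it is obtained by adapting the two-dimensional steps and extending the maximal regularity estimate of \cite{AG} to the fractional heat equation.

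\subsection{Main results}

Call $(\delta,s)$ \emph{admissible} if
\begin{equation}\label{adm}
s>0,\qquad \max\{0,s-\alpha\}\le\delta\le\min\{2s,s+\alpha\},\qquad(\delta,s)\notin\{(0,\alpha),(2\alpha,\alpha)\}.
\end{equation}
This is exactly the union of cases (a)--(f) of \cite[Theorem 1.1(i)]{KLN} when $d=2$, and of cases (a)--(e) of \cite[Theorem 1.2(i)]{KLN} when $d=3$.

We abbreviate $L^p(0,T;X)$ to $L^p_TX$. By a \emph{solution} we mean a distributional solution of \eqref{NSM} such that, for every $T<\infty$,
\begin{equation}\label{class}
v\in L^\infty_TL^2\cap L^2_TH^\alpha\qquad\text{and}\qquad F\in L^\infty_TH^r\quad\text{for some }r>0.
\end{equation}

\begin{theorem}[Global well-posedness]\label{main}
Let $c,\nu,\sigma>0$ and $(v_0,F_0)\in H^\delta\times H^s$, with $\dv v_0=\dv B_0=0$.
\begin{enumerate}
\item[(i)] If $(\delta,s)$ is admissible, then \eqref{NSM} has a unique global solution. For every $T<\infty$ it satisfies $(v,F)\in C([0,T];H^\delta\times H^s)$ and
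\begin{equation}\label{bound}
\sup_{[0,T]}\left(\|v\|_{H^\delta}^2+\|F\|_{H^s}^2\right)+\int_0^T\left(\|v\|_{H^{\delta+\alpha}}^2+\|v\|_{L^\infty}^2+\|j\|_{H^s}^2\right)dt\le K,
\end{equation}
where $K$ depends only on $d,\nu,\sigma,\delta,s,T$ and $\|v_0\|_{H^\delta}+\|F_0\|_{H^s}$. In particular, $K$ is independent of $c$.

\item[(ii)] If $\delta=0$ and $0<s<\alpha$, then also
\[
\|\sqrt t\,v\|_{L^\infty_TH^\rho}+\|\sqrt t\,v\|_{L^2_TH^{\rho+\alpha}}\le K,\qquad\rho:=\min\{2s,\alpha\}.
\]

\item[(iii)] If $\delta=0$ and $s=\alpha$, then the conclusions of (i) hold for every pair $(0,r)$ with $0<r<\alpha$. Moreover,
\[
\sqrt t\,v\in L^\infty_TH^\alpha\cap L^2_TH^{2\alpha}\qquad\text{and}\qquad F\in C([0,T];H^\alpha).
\]
\end{enumerate}
\end{theorem}

\begin{remark} Some comments on the statement and its proof follow.
\begin{enumerate}
\item Relation to \cite{KLN}: Theorem \ref{main} contains all three parts of their Theorem 1.1, and their Theorem 1.2(i). It gives slightly more. Uniqueness holds in the larger class \eqref{class}, $F$ is strongly continuous, and in (iii) the $H^\alpha$ regularity of $F$ holds down to $t=0$. As in \cite[Remark 1.1(6)]{KLN}, the estimate \eqref{bound} is not asserted for the pair $(0,\alpha)$ itself. Our $H^\alpha$ bound for $F$ in (iii) depends on $c$.

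\item Strategy of proof: For $0<r<\alpha$ we prove, at each time $t$,
\[
\|v(t)\|_{L^\infty}^2\le C\|v(t)\|_{H^\alpha}^2\log\Big(e+\max_{[0,t]}\|F\|_{H^r}^2\Big)+Ch(t)^2,
\]
where $h$ is bounded in $L^2(0,T)$ by the energy alone. Since this holds pointwise in time, the logarithm of the norm of $F$ obeys a linear Gronwall inequality. Two product estimates, one for $j\times B$ and one for $v\times B$, then yield all admissible pairs. A single $L^2$ estimate for differences gives both existence and uniqueness.

\item Earlier ideas: Closing the estimates through a logarithm is the idea of Masmoudi \cite{M}, and doing so in $L^2_t$ is that of Ars\'enio and Gallagher \cite{AG}. The low-frequency bound in Step 3 is the computation of Brezis and Gallouet \cite{BG}. The $L^2_tL^\infty_x$ bound for the planar Navier-Stokes equations, which corresponds to the first two terms of $h$, is known \cite{CG,FG}. Time-dependent frequency cutoffs go back at least to Schonbek \cite{Sch}, and cutoffs depending on the solution appear in Cheskidov and Shvydkoy \cite{CS}. Step 6 is the classical weak-strong energy argument; see \cite{AHS} for a version with variable density. The simplification offered here is the choice of cutoff in Step 3, which removes the splitting of $v$, the maximal regularity and the iteration in time, together with the induction in Step 5, which removes the case analysis.
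\end{enumerate}
\end{remark}

The uniformity in $c$ yields the remaining part of \cite[Theorem 1.2]{KLN}.

\begin{theorem}[The limit as $c\to\infty$]\label{limit}
Let $(\delta,s)$ be admissible. Let $U^c$ be the solutions with data $U_0^c$ as in Theorem \ref{main}, and suppose that $U_0^c\rightharpoonup(v_0,E_0,B_0)$ in $H^\delta\times H^s$ along a sequence $c\to\infty$. Then a subsequence of $(v^c,B^c)$ converges in $L^2_{\rm loc}([0,\infty)\times\R^d)$ to a weak solution, with data $(v_0,B_0)$, of
\begin{equation}\label{MHD}\tag{MHD}
\left\{
\begin{aligned}
\partial_tv+v\cdot\nabla v+\nabla\pi&=-\nu(-\Delta)^\alpha v+(\nabla\times B)\times B,\\
\partial_tB-\nabla\times(v\times B)&=\tfrac1\sigma\Delta B,\qquad\dv v=\dv B=0.
\end{aligned}
\right.
\end{equation}
\end{theorem}

Sections \ref{sec:main} and \ref{sec:limit} prove Theorems \ref{main} and \ref{limit}. The elementary product and linear estimates that they use are proved in Section \ref{sec:app}.

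\section{Proof of Theorem \ref{main}}\label{sec:main}

We use the unitary Fourier transform and the norms
\[
\|f\|_{H^r}:=\|\langle\xi\rangle^r\hat f\|_{L^2},\quad\text{where }\langle\xi\rangle:=(1+|\xi|^d)^{1/d},\qquad\text{and}\qquad\|f\|_A:=\|\hat f\|_{L^1}.
\]
The first is equivalent to the usual Sobolev norm and satisfies $\|f\|_{H^{r+\alpha}}^2=\|f\|_{H^r}^2+\|\Lambda^\alpha f\|_{H^r}^2$. The second satisfies $\|f\|_{L^\infty}\le\|f\|_A$. Sobolev's embeddings read $H^r\subset L^q$ for $\frac1q=\frac12-\frac rd$ and $0\le r<\alpha$, and $H^r\subset L^\infty$ for $r>\alpha$.

Constants $C$ depend only on $d,\nu,\sigma$ and the exponents. Constants $K$ may also depend, in a nondecreasing way, on $T$ and $\|v_0\|_{H^\delta}+\|F_0\|_{H^s}$. Neither depends on $c$.

\begin{proof}[Proof of Theorem \ref{main}-(i)] We solve the system for smooth data first, and then approximate the data.

\medskip
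\textbf{Part I: Smooth data and local existence.} Fix an integer $k\ge\max\{\delta,s,2\}$. In Parts I and II we assume that $U_0\in H^k$.

\smallskip
\textbf{Step 1: Local existence.} The operator $F\mapsto c(\nabla\times B,-\nabla\times E)$ generates a unitary group on $H^k$. The norm of $e^{-\nu t\Lambda^d}$ from $H^{k-1}$ to $H^k$ is at most $C(1+t^{-1/d})$, which is integrable near $0$. Since $H^k$ is an algebra, the map
\[
U\mapsto\big(\mathbb P(j\times B-v\cdot\nabla v),\,-cj,\,0\big)
\]
is Lipschitz on bounded sets from $H^k$ to $H^{k-1}\times H^k\times H^k$. The contraction principle, applied to Duhamel's formula, therefore gives a maximal solution $U\in C([0,T_*);H^k)$. Its $H^k$ norm is unbounded if $T_*<\infty$, and $v$ and $B$ remain divergence free. Fix $T<T_*$.

\smallskip
\textbf{Step 2: Energy estimates.} The computations of this step are justified by Lemma \ref{lem:lin}. The identity \eqref{energy} and the inequality $\|v\|_{L^4}^2\le C\|v\|_{H^{\alpha/2}}^2\le C\|v\|_{L^2}\|v\|_{H^\alpha}$ give
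\begin{equation}\label{E}
\|U\|_{L^\infty_TL^2}+\|v\|_{L^2_TH^\alpha}+\|j\|_{L^2_TL^2}\le K,\qquad
\|v\cdot\nabla v\|_{L^{4/3}_TL^{4/3}}\le\|v\|_{L^4_TL^4}\|\nabla v\|_{L^2_TL^2}\le K.
\end{equation}
Let $0\le r,\rho\le k$. Inserting $cE=j/\sigma-v\times B$ into \eqref{linM} and using Young's inequality, we get
\begin{equation}\label{M}
\frac d{dt}\|F\|_{H^r}^2+\frac1\sigma\|j\|_{H^r}^2\le\sigma\|v\times B\|_{H^r}^2.
\end{equation}
Since $\alpha\ge1$, \eqref{P2} gives $\|v\cdot\nabla v\|_{H^{\rho-\alpha}}\le\|v\otimes v\|_{H^\rho}\le C\|v\|_A\|v\|_{H^\rho}$. Hence \eqref{linH} and Young's inequality yield
\begin{equation}\label{V}
\frac d{dt}\|v\|_{H^\rho}^2+\nu\|v\|_{H^{\rho+\alpha}}^2\le C\left(1+\|v\|_A^2\right)\|v\|_{H^\rho}^2+C\|j\times B\|_{H^{\rho-\alpha}}^2.
\end{equation}

\medskip
\textbf{Part II: Global existence and uniform bound.}

\smallskip
\textbf{Step 3: A logarithmic inequality at each time.} Fix $r\in(0,\alpha)$ with $r\le s$, and set
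\[
M(t):=e+\max_{0\le\tau\le t}\|F(\tau)\|_{H^r}^2,\qquad N(t):=M(t)^{1/r}.
\]
We claim that
\begin{equation}\label{key}
\|v(t)\|_A\le C\|v(t)\|_{H^\alpha}\sqrt{\log M(t)}+Ch(t),\qquad\text{with}\quad\|h\|_{L^2(0,T)}\le K.
\end{equation}
For the frequencies below $N(t)$, the Cauchy-Schwarz inequality gives
\[
\int_{|\xi|\le N(t)}|\hat v(t)|\,d\xi\le\|v(t)\|_{H^\alpha}\bigg(\int_{|\xi|\le N(t)}\frac{d\xi}{1+|\xi|^d}\bigg)^{1/2}\le C\|v(t)\|_{H^\alpha}\sqrt{\log M(t)}.
\]
For the frequencies above $N(t)$, we use Duhamel's formula for \eqref{proj}:
\[
|\hat v(t)|\le e^{-\nu t|\xi|^d}|\hat v_0|+\int_0^te^{-\nu(t-\tau)|\xi|^d}\left(|\widehat{v\cdot\nabla v}|+|\widehat{j\times B}|\right)(\tau)\,d\tau.
\]
Let $\frac1p=1-\frac rd$, so that $1<p<2$. By the H\"older and Sobolev inequalities, for $\tau\le t$,
\[
\|(j\times B)(\tau)\|_{L^p}\le C\|j(\tau)\|_{L^2}\|B(\tau)\|_{H^r}\le CN(t)^{r/2}\|j(\tau)\|_{L^2}.
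\]
The cutoff was chosen to cancel the factor $N(t)^{r/2}$. Indeed, $1\le N(t)^{-r/2}|\xi|^{r/2}$ when $|\xi|>N(t)$, so the heat kernel bound \eqref{H1} with $\theta=r/2$ gives
\[
\int_{|\xi|>N(t)}e^{-\nu(t-\tau)|\xi|^d}|\widehat{j\times B}(\tau)|\,d\xi\le C(t-\tau)^{-1+\frac r{2d}}\|j(\tau)\|_{L^2}.
\]
For the convective term we use \eqref{H1} with $\theta=0$ and $p=4/3$. This proves the first inequality in \eqref{key}, with
\[
h(t):=\int_{\R^d}e^{-\nu t|\xi|^d}|\hat v_0|\,d\xi+\int_0^t\frac{\|v\cdot\nabla v(\tau)\|_{L^{4/3}}}{(t-\tau)^{3/4}}\,d\tau+\int_0^t\frac{\|j(\tau)\|_{L^2}}{(t-\tau)^{1-\frac r{2d}}}\,d\tau.
\]
Each term is bounded in $L^2(0,T)$ by $K$. For the first this is \eqref{H2}. For the second it follows from \eqref{E} and the Hardy-Littlewood-Sobolev inequality \cite[Chapter V, Theorem 1]{St}, in the form
\[
\big\||t|^{-3/4}*g\big\|_{L^2(\R)}\le C\|g\|_{L^{4/3}(\R)}.
\]
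For the third it follows from \eqref{E} and Young's convolution inequality, since the kernel is integrable on $(0,T)$.

\smallskip
\textbf{Step 4: The low regularity bound.} By \eqref{M}, \eqref{P3} and \eqref{key},
\[
\frac d{dt}\log\left(e+\|F\|_{H^r}^2\right)\le C\left(\|v\|_A^2+\|v\|_{H^\alpha}^2\right)\le C\|v\|_{H^\alpha}^2\log M+Ch^2.
\]
Integrating and taking the maximum over $[0,t]$, we obtain
\[
\log M(t)\le K+C\int_0^t\|v\|_{H^\alpha}^2\log M\,d\tau.
\]
Gronwall's lemma and \eqref{E} give $M(T)\le K$. Now \eqref{key} bounds $v$ in $L^2_TA$, and then \eqref{M} and \eqref{P3} bound $j$ in $L^2_TH^r$. With the notation
\[
X_\rho:=\|v\|_{L^\infty_TH^\rho}+\|v\|_{L^2_TH^{\rho+\alpha}},\qquad Y_r:=\|F\|_{L^\infty_TH^r}+\|j\|_{L^2_TH^r},
\]
we have shown that
\begin{equation}\label{base}
\|v\|_{L^2_TA}+X_0+Y_r\le K.
\end{equation}
If $\delta=0$, then $s<\alpha$ by \eqref{adm}. We may then take $r=s$, and \eqref{base} is \eqref{bound}.

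\smallskip
\textbf{Step 5: The case $\delta>0$.} Let $0<\rho\le\delta$ and $0<r\le s$. We have two implications.
\begin{enumerate}
\item[(a)] \emph{If $\rho\le\min\{2r,r+\alpha\}$ and $(\rho,r)\ne(2\alpha,\alpha)$, then $Y_r\le K$ implies $X_\rho\le K$.} Indeed, \eqref{P5} gives $\|j\times B\|_{L^2_TH^{\rho-\alpha}}\le CY_r^2$. Apply Gronwall's lemma to \eqref{V}, using $\|v\|_{L^2_TA}\le K$.

\item[(b)] \emph{If $r\le\rho+\alpha$, then $X_\rho\le K$ implies $Y_r\le K$.} Indeed, \eqref{P4} gives $\|v\times B\|_{H^r}\le C\|v\|_{H^{\rho+\alpha}}\|F\|_{H^r}$. Apply Gronwall's lemma to \eqref{M}.
\end{enumerate}
Suppose that $Y_r\le K$. Using (a) with $\rho=\min\{\delta,r\}$ and then (b), we get $Y_{r'}\le K$ for
\[
r'=\min\{s,\delta+\alpha,r+\alpha\}=\min\{s,r+\alpha\}.
\]
Starting from \eqref{base}, finitely many repetitions give $Y_s\le K$. A last use of (a), with $(\rho,r)=(\delta,s)$, gives $X_\delta\le K$.

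Thus \eqref{bound} holds for every $T<T_*$, even with $\|v\|_A$ in place of $\|v\|_{L^\infty}$. Applied to the admissible pair $(k,k)$, it shows that $T_*=\infty$.

\medskip
\textbf{Part III: Uniqueness and passage to the limit.}

\smallskip
\textbf{Step 6: The difference of two solutions.} For any solution in the class \eqref{class}, \eqref{P1} gives $v\times B\in L^2_TL^2$, and hence $j\in L^2_TL^2$. By duality it also gives $j\times B\in L^2_TH^{-\alpha}$. Moreover $v\otimes v\in L^2_TL^2$, so $v\cdot\nabla v\in L^2_TH^{-\alpha}$. Hence Lemma \ref{lem:lin} applies, with $\rho=r=0$, to solutions and to their differences.

Let $U$ and $\bar U$ be two solutions, and suppose that the first has $v\in L^2_TL^\infty$ and $j\in L^2_TH^s$. Put $w:=v-\bar v$, $b:=B-\bar B$ and $\ell:=j-\bar j$. Then
\[
\partial_tw+\nu\Lambda^dw=\mathbb P\left(j\times b+\ell\times\bar B-\bar v\cdot\nabla w-w\cdot\nabla v\right),\qquad c(E-\bar E)=\frac\ell\sigma-v\times b-w\times\bar B.
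\]
Add \eqref{linH} for $w$ to \eqref{linM} for $F-\bar F$. The two terms containing $\bar B$ cancel, because $(\ell\times\bar B)\cdot w=-\ell\cdot(w\times\bar B)$. Integrating the convective terms by parts and using \eqref{P1}, we find
\begin{align*}
\frac12\frac d{dt}\|U-\bar U\|_{L^2}^2&+\nu\|\Lambda^\alpha w\|_{L^2}^2+\frac1\sigma\|\ell\|_{L^2}^2
=\langle w\cdot\nabla w,v\rangle+\langle b,w\times j\rangle+\langle\ell,v\times b\rangle\\
&\le\|v\|_{L^\infty}\|w\|_{L^2}\|w\|_{H^\alpha}+C\|j\|_{H^s}\|b\|_{L^2}\|w\|_{H^\alpha}+\|v\|_{L^\infty}\|b\|_{L^2}\|\ell\|_{L^2}.
\end{align*}
Young's inequality and Gronwall's lemma now give
\begin{equation}\label{stab}
\sup_{[0,T]}\|U-\bar U\|_{L^2}^2+\|w\|_{L^2_TH^\alpha}^2+\|\ell\|_{L^2_TL^2}^2\le C\|U_0-\bar U_0\|_{L^2}^2\exp\bigg(C\int_0^T\left(1+\|v\|_{L^\infty}^2+\|j\|_{H^s}^2\right)dt\bigg).
\end{equation}

\smallskip
\textbf{Step 7: General data.} Define $U_0^n$ by restricting $\widehat{U_0}$ to $|\xi|\le n$, and let $U^n$ be the global solution from Part II. The truncation does not increase any Sobolev norm, so \eqref{bound} holds uniformly in $n$.

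By \eqref{stab}, $U^n$ converges in $C([0,T];L^2)$ and $j^n$ converges in $L^2_TL^2$, for every $T$. Hence $v^n\otimes v^n$, $v^n\times B^n$ and $j^n\times B^n$ converge in $L^2_TL^1\subset L^2_TH^{-2}$, and the limit $U$ solves \eqref{NSM}. By Fatou's lemma in the Fourier variables, $U$ inherits \eqref{bound} and the bound on $\|v\|_{L^2_TA}$. Then \eqref{stab} shows that every solution with the same data equals $U$.

Finally, $j\in L^2_TH^s$. If $\delta>0$, the right-hand side of \eqref{proj} lies in $L^2_TH^{\delta-\alpha}$ by \eqref{P2} and \eqref{P5}. Lemma \ref{lem:lin} therefore gives $(v,F)\in C([0,T];H^\delta\times H^s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(ii) and (iii)] We estimate the solutions $U^n$ of Step 7 and omit the index $n$. The bounds pass to the limit by Fatou's lemma.

\smallskip
\textbf{Step 8: The case $\delta=0$ and $0<s<\alpha$.} Let $\rho=\min\{2s,\alpha\}$. Multiplying \eqref{V} by $t$, and using \eqref{P5} and $\rho\le\alpha$, we get
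\[
\frac d{dt}\left(t\|v\|_{H^\rho}^2\right)+\nu t\|v\|_{H^{\rho+\alpha}}^2\le C\left(1+\|v\|_A^2\right)t\|v\|_{H^\rho}^2+\|v\|_{H^\alpha}^2+CT\|j\|_{H^s}^2\|B\|_{H^s}^2.
\]
The integrals over $(0,T)$ of $\|v\|_A^2$ and of the last two terms are at most $K$, by \eqref{base}. Gronwall's lemma proves (ii).

\smallskip
\textbf{Step 9: The case $\delta=0$ and $s=\alpha$.} The data lie in $L^2\times H^r$ for every $r\in(0,\alpha)$, so (i) and (ii) apply with $r$ in place of $s$. Taking $r=\alpha/2$ bounds $\sqrt t\,v$ in $L^\infty_TH^\alpha\cap L^2_TH^{2\alpha}$. By interpolation and H\"older's inequality,
\[
\int_0^T\|v\|_{H^{3\alpha/2}}\,dt\le\|t^{-1/4}\|_{L^2(0,T)}\,\|v\|_{L^2_TH^\alpha}^{1/2}\,\|\sqrt t\,v\|_{L^2_TH^{2\alpha}}^{1/2}\le K.
\]
Inserting $j=\sigma(cE+v\times B)$ into \eqref{linM} and using \eqref{P4}, we obtain
\[
\frac12\frac d{dt}\|F\|_{H^\alpha}^2\le-\sigma c\,\langle v\times B,E\rangle_{H^\alpha}\le Cc\,\|v\|_{H^{3\alpha/2}}\|F\|_{H^\alpha}^2.
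\]
Thus $\|F\|_{L^\infty_TH^\alpha}\le e^{cK}\|F_0\|_{H^\alpha}$. For the limit solution, Ohm's law and \eqref{P4} now give $j\in L^1_TH^\alpha$. Hence $F\in C([0,T];H^\alpha)$ by Lemma \ref{lem:lin}.
\end{proof}

\section{Proof of Theorem \ref{limit}}\label{sec:limit}

\begin{proof}
The argument is that of \cite[Corollary 1.3]{AG}. The data are bounded in $H^\delta\times H^s$, so \eqref{bound} holds uniformly in $c$. As at the start of Step 6, $\partial_tv^c$ is then bounded in $L^2_TH^{-\alpha}$, and
\begin{equation}\label{ind}
\partial_tB^c=\nabla\times\left(v^c\times B^c-\tfrac1\sigma j^c\right)
\end{equation}
is bounded in $L^2_TH^{-1}$.

By the Aubin-Lions lemma \cite[Corollary 4]{Si}, a sequence bounded in $L^2_TH^r$ for some $r>0$, with time derivatives bounded in $L^2_TH^{-\alpha}$, is relatively compact in $L^2_TL^2_{\rm loc}$. So along a diagonal subsequence and for every $T$, we have $(v^c,B^c)\to(v,B)$ strongly in $L^2_TL^2_{\rm loc}$, and $(v^c,j^c)\rightharpoonup(v,j)$ weakly in $L^2_TL^2$. Since $E^c/c\to0$ in $L^\infty_TL^2$, the second equation of \eqref{NSM} gives $j=\nabla\times B$.

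Each of the products $v^c\otimes v^c$, $v^c\times B^c$ and $j^c\times B^c$ has a strongly convergent factor. We may therefore pass to the limit in \eqref{proj} and \eqref{ind}, tested against fields in $C_c^\infty([0,\infty)\times\R^d)$, which we take divergence free for \eqref{proj}. This gives \eqref{MHD} with data $(v_0,B_0)$.
\end{proof}

\section{Appendix}\label{sec:app}

The estimates below are classical. We include their proofs to keep the paper self-contained.

\subsection{Appendix A: Product estimates}

\begin{lemma}\label{lem:prod}
The following inequalities hold.
\begin{align}
\|fg\|_{L^2}&\le C\|f\|_{H^p}\|g\|_{H^q},&&p,q\ge0,\ \ p+q\ge\alpha,\ \ \{p,q\}\ne\{0,\alpha\};\label{P1}\\
\|fg\|_{H^r}&\le C\|f\|_A\|g\|_{H^r}+C\|g\|_A\|f\|_{H^r},&&r\ge0;\label{P2}\\
\|fg\|_{H^r}&\le C\left(\|f\|_A+\|f\|_{H^\alpha}\right)\|g\|_{H^r},&&0<r<\alpha;\label{P3}\\
\|fg\|_{H^r}&\le C\|f\|_{H^{\rho+\alpha}}\|g\|_{H^r},&&\rho>0,\ \ 0\le r\le\rho+\alpha;\label{P4}\\
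\|fg\|_{H^{\rho-\alpha}}&\le C\|f\|_{H^r}\|g\|_{H^r},&&0<\rho\le\min\{2r,r+\alpha\},\ \ (\rho,r)\ne(2\alpha,\alpha).\label{P5}
\end{align}
\end{lemma}

\begin{proof}
If $p$ or $q$ vanishes in \eqref{P1}, the other exponent exceeds $\alpha$, and the corresponding factor is in $L^\infty$. Otherwise we lower $p$ and $q$ to positive numbers with sum $\alpha$ and use the H\"older and Sobolev inequalities.

For the other estimates we may assume that $\hat f,\hat g\ge0$. Let $J$ be the multiplier with symbol $\langle\xi\rangle$. For $m\ge0$, the inequality $\langle\xi\rangle^m\le C\langle\eta\rangle^m+C\langle\xi-\eta\rangle^m$ and Plancherel's theorem give
\[
\|fg\|_{H^m}\le C\|(J^mf)\,g\|_{L^2}+C\|f\,J^mg\|_{L^2}.
\]
With $m=r$, this proves \eqref{P2} at once. For \eqref{P3}, apply \eqref{P1} with $(p,q)=(\alpha-r,r)$ to the first term, and $\|f\|_{L^\infty}\le\|f\|_A$ to the second. For \eqref{P4}, apply \eqref{P1} with $(\rho+\alpha-r,r)$ and with $(\rho+\alpha,0)$.

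For \eqref{P5} with $\rho\ge\alpha$, take $m=\rho-\alpha\in[0,r]$ and apply \eqref{P1} with the exponents $r-m$ and $r$. Their sum is at least $\alpha$, and they form the forbidden pair only if $(\rho,r)=(2\alpha,\alpha)$. For $\rho<\alpha$, let $\frac1p=1-\frac\rho d$. Then $H^r\subset H^{\rho/2}\subset L^{2p}$, and $L^p\subset H^{\rho-\alpha}$ by duality, which proves \eqref{P5}.
\end{proof}

\subsection{Appendix B: The heat and Maxwell flows}

\begin{lemma}\label{lem:heat}
For $t>0$, $\theta\ge0$ and $1\le p\le2$,
\begin{gather}
\int_{\R^d}|\xi|^\theta e^{-\nu t|\xi|^d}|\hat f|\,d\xi\le Ct^{-\frac\theta d-\frac1p}\|f\|_{L^p},\label{H1}\\
\int_0^\infty\bigg(\int_{\R^d}e^{-\nu t|\xi|^d}|\hat f|\,d\xi\bigg)^2dt\le C\|f\|_{L^2}^2.\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, the $L^p$ norm of $|\xi|^\theta e^{-\nu t|\xi|^d}$ is $Ct^{-\theta/d-1/p}$. So \eqref{H1} follows from the H\"older and Hausdorff-Young inequalities. Next, the Cauchy-Schwarz inequality and $\int e^{-\nu t|\xi|^d}|\xi|^{-\alpha}d\xi=Ct^{-1/2}$ give
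\[
\bigg(\int_{\R^d}e^{-\nu t|\xi|^d}|\hat f|\,d\xi\bigg)^2\le C\int_{\R^d}t^{-1/2}e^{-\nu t|\xi|^d}|\xi|^\alpha|\hat f|^2\,d\xi.
\]
Since $\int_0^\infty t^{-1/2}e^{-\nu t|\xi|^d}dt=C|\xi|^{-\alpha}$, integration in $t$ proves \eqref{H2}.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $u,F\in L^2_TL^2$ and $\rho,r\ge0$.
\begin{enumerate}
\item[(a)] If $\partial_tu+\nu\Lambda^du=f\in L^2_TH^{\rho-\alpha}$ and $u(0)\in H^\rho$, then $u\in C([0,T];H^\rho)\cap L^2_TH^{\rho+\alpha}$ and
\begin{equation}\label{linH}
\frac12\frac d{dt}\|u\|_{H^\rho}^2+\nu\|\Lambda^\alpha u\|_{H^\rho}^2=\langle f,u\rangle_{H^\rho}.
\end{equation}
\item[(b)] If $\partial_tF=c(\nabla\times B-j,-\nabla\times E)$ with $j\in L^1_TH^r$ and $F(0)\in H^r$, then $F\in C([0,T];H^r)$ and
\begin{equation}\label{linM}
\frac12\frac d{dt}\|F\|_{H^r}^2=-\langle j,cE\rangle_{H^r}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
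After truncation to $|\xi|\le n$, both equations are linear ordinary differential equations in $L^2$, for which the identities are immediate. Apply these identities to the difference of two truncations, and use $|\langle f,u\rangle_{H^\rho}|\le\|f\|_{H^{\rho-\alpha}}\|u\|_{H^{\rho+\alpha}}$ in (a). This shows that the truncations are Cauchy sequences in the stated spaces. The integrated identities then pass to the limit.
\end{proof}

\end{document}
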